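\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Strong laws for the nearest neighbor rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent points with law $\mu$ in a metric space, and let $f_n(x)$ be the value of a function $f$ at the first of $X_1,\ldots,X_n$ that is nearest to $x$. We ask when
\[
\lim_{n\to\infty}\int |f_n-f|\,d\mu=0\qquad\mbox{a.s.}
\]
for all bounded measurable $f$. We prove that this holds for every $\mu$ on $\R^d$, which settles Problem GO of Fremlin, and that there it is enough for $f$ to be integrable. A complete separable metric space has the property for all $\mu$ if and only if it is $\sigma$-finite dimensional in the sense of Nagata and Preiss. In these spaces the conditional error probability of the nearest neighbor classifier converges almost surely for every distribution.
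\end{abstract}

\section{Introduction}

The nearest neighbor rule predicts the label of a point by copying the label of the closest point observed so far. Cover and Hart \cite{CH} found the limit of its expected error probability under continuity assumptions. In $\R^d$ these assumptions were removed by Stone \cite{Stone} and Devroye \cite{Dev}. In a general metric space convergence of the expected error follows from the Lebesgue density theorem, whenever that theorem is available (cf.\ Cesari and Colomboni \cite{CC}).

A user of the rule has only one sample sequence, and would like to know that the error converges along that sequence. Wagner \cite{Wag} and Fritz \cite{Fri} proved this in $\R^d$, again under continuity assumptions. Without them the question arises already for labels that are free of noise. A probability measure $\mu$ is called \emph{Mycielski-regular} if, for every measurable $f$, the nearest neighbor interpolants $f_n$ converge to $f$ in $\mu$-measure for almost every sample sequence. Problem GO of Fremlin \cite{Fre}, stated there for indicators of closed sets, asks whether every Borel probability measure on $\R^d$ has this property. Fremlin gave affirmative answers in special cases, and Bass \cite{Bass} added the Hausdorff measures on self-similar sets.

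A related line of work treats the $k$-nearest neighbor rule with $k\to\infty$. Its consistency is governed by a notion of $\sigma$-finite dimension which Preiss \cite{Pre} introduced for the differentiation of measures (see Kumari and Pestov \cite{KP}, Pestov \cite{Pes} and Gy\"orfi, Pestov, Walk and Weiss \cite{GPWW}). Those results average over a growing number of neighbors and do not cover $k=1$.

Our main result is that every probability measure on a complete separable $\sigma$-finite dimensional space is Mycielski-regular. In particular, Problem GO has an affirmative answer. The same proof applies to doubling measures, and it identifies the almost sure limit of the error probability for arbitrary noisy labels. In a finite-dimensional normed space we also obtain almost sure convergence in $L^p(\mu)$ for all $f\in L^p(\mu)$, including $p=1$.

In $\R^d$, Stone's cone lemma makes all Voronoi cells small, apart from atoms. It has long been used to derive concentration inequalities at a fixed sample size (see Devroye and Wagner \cite{DW}), and we use it for unbounded $f$. In a metric space, ties allow an early observation to keep a large cell for an arbitrarily long time, and estimates at fixed sample sizes cannot be summed. We prove instead a maximal inequality over all sample sizes, valid in every separable metric space. It rests on an identity of Ivanisvili, van Handel and Volberg \cite{IVV}.

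In Section 3 we show that the density theorem does not imply Mycielski-regularity, and that every complete separable space which is not $\sigma$-finite dimensional carries a measure that is not Mycielski-regular. Section 4 shows that the rule can fail for a stationary ergodic sample, even on the line. We do not know an intrinsic characterization of the individual measures that are Mycielski-regular. Three auxiliary propositions are proved in the Appendix.

\section{The main result}

Let $(S,\rho)$ be a separable metric space with a Borel probability measure $\mu$. Write $B(x,r)$ for the closed ball, and put
\[
m(x,z)=\mu\{y:\rho(x,y)\le\rho(x,z)\},\qquad
m^\circ(x,z)=\mu\{y:\rho(x,y)<\rho(x,z)\}.
\]
Let $\xi_i=(X_i,Y_i)$, $i\ge1$, be independent and identically distributed, where $X_i$ has law $\mu$ and the label $Y_i$ takes finitely many values. Let $\F_n=\sigma(\xi_1,\ldots,\xi_n)$ and $\eta_c(x)=P(Y_1=c\mid X_1=x)$.

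For a finite set $I$ of indices, let $N_I(x)$ be the smallest $i\in I$ that minimizes $\rho(x,X_i)$. We abbreviate $N_{\{1,\ldots,n\}}$ to $N_n$, and define
\[
f_n(x)=f(X_{N_n(x)}),\qquad
L_n=P\bigl(Y_{n+1}\ne Y_{N_n(X_{n+1})}\mid\F_n\bigr)
=1-\int\eta_{Y_{N_n(x)}}(x)\,d\mu(x).
\]
Let $S_0$ be the set of atoms of $\mu$. For $a\in S_0$, let $\tau(a)$ be the first $i$ with $X_i=a$.

\begin{definition}\label{dim}
A set $A\subset S$ is \emph{finite dimensional} if there are an integer $D$ and a number $s>0$ with the following property: whenever $z\in S$ and $x_0,\ldots,x_D\in A$ are at distance less than $s$ from $z$, there are $i\ne j$ such that
\[
\rho(x_i,x_j)\le\rho(x_i,z).
\]
A countable union of such sets is called \emph{$\sigma$-finite dimensional}.
\end{definition}

This is the notion of Nagata and Preiss (cf.\ Proposition 2.3 in \cite{KP}). Since the opposite inequalities are strict, the closure of a finite dimensional set is finite dimensional. Finite-dimensional normed spaces satisfy the definition (see Proposition \ref{geom}), and so do ultrametric spaces.

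We say that $\mu$ \emph{satisfies the density theorem} if for every Borel set $A$
\[
\lim_{r\to0}\frac{\mu(A\cap B(x,r))}{\mu(B(x,r))}=1_A(x)
\qquad\mbox{for $\mu$-almost all }x.
\]
This is so for every $\mu$ on a complete separable $\sigma$-finite dimensional space (Preiss \cite{Pre}, Assouad and Quentin de Gromard \cite{AQ}; cf.\ Theorem 2.8 in \cite{KP}). It is also so if $\mu$ is \emph{doubling}, that is, if $\mu(B(x,2r))\le D\mu(B(x,r))$ for some $D$ and all $x$ and $r$ (Theorem 1.8 in Heinonen \cite{Hei}).

\begin{theorem}\label{main}
Assume that $S$ is complete and $\sigma$-finite dimensional, or that $\mu$ is doubling. Then for every Borel function $f:S\to\R$,
\begin{equation}\label{e:myc}
f_n\to f\quad\mbox{in $\mu$-measure}\qquad\mbox{a.s.}
\end{equation}
Moreover,
\begin{equation}\label{e:CH}
\lim_{n\to\infty}L_n
=1-\int_{S\setminus S_0}\sum_c\eta_c^2\,d\mu
-\sum_{a\in S_0}\mu\{a\}\,\eta_{Y_{\tau(a)}}(a)\qquad\mbox{a.s.}
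\end{equation}
If $S$ is a finite-dimensional normed space, $1\le p<\infty$ and $f\in L^p(\mu)$, then
\begin{equation}\label{e:Lp}
\lim_{n\to\infty}\int|f_n-f|^p\,d\mu=0\qquad\mbox{a.s.}
\end{equation}
and
\begin{equation}\label{e:seq}
\lim_{t\to\infty}\frac1t\sum_{n=1}^t|f_n(X_{n+1})-f(X_{n+1})|^p=0
\qquad\mbox{a.s.}
\end{equation}
\end{theorem}

For atomless $\mu$ the right side of (\ref{e:CH}) is the constant of Cover and Hart.

The proof depends on an inequality that needs no geometric assumption. Fix a Borel set $A\subset S$ and a measurable function $\varphi(x,\xi)$ with values in $[0,1]$. Put
\[
F_n=\int_A\varphi(x,\xi_{N_n(x)})\,d\mu(x),\qquad
U_n=U_n(A)=\mu\{x\in A:N_n(x)=n\}.
\]
Thus $U_n$ is the mass that $X_n$ captures at the moment of its arrival.

\begin{theorem}\label{max}
There is an absolute constant $C$ such that for $J=2^q$, $q\ge2$,
\begin{equation}\label{e:max}
E\Bigl(\sup_{n\ge1}|F_n-E(F_n\mid\F_J)|^2\Bigr)
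\le C\sum_{n>J/4}E(U_n^2).
\end{equation}
If $\sum_nE(U_n^2)<\infty$ and $A$ contains no atom, then $F_n-EF_n\to0$ almost surely.
\end{theorem}

\begin{proof}
We begin with two observations. For $j\notin I$ let
\[
\Gamma(j,I)=\{x\in A:\rho(x,X_j)<\rho(x,X_i)\mbox{ for all }i\in I\}.
\]
With $u_n=E(U_n^2)$ we have $E(\mu(\Gamma(j,I))^2)=u_{|I|+1}$. In particular $u_n$ is nonincreasing.

Next, let $G$ and $H$ be disjoint nonempty finite sets of indices, and let $R(x;G,H)$ be the number of $i\in G$ such that $\rho(x,X_i)<\rho(x,X_l)$ for all $l\in H$. Order $G\cup H$ by distance from $x$, breaking ties at random. This order is uniformly distributed, and if $R(x;G,H)\ge r$, then its first $r$ elements belong to $G$. Hence
\begin{equation}\label{e:rank}
P(R(x;G,H)\ge r)\le(4/5)^r\qquad\mbox{if }|G|\le4|H|.
\end{equation}
In that case $E(R(x;G,H)^2)\le\sum_{r\ge1}(2r-1)(4/5)^r=36$.

\medskip
I. \emph{Deleting one observation.}
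For a sequence $a=(a_n)_{n\ge1}$ put
\[
|a|_v=\sum_{n\ge1}|a_n-a_{n-1}|,\qquad a_0=0.
\]
Fix $j>J$. Let $N^j_n=N_{\{1,\ldots,n\}\setminus\{j\}}$, and define $F^j_n$ like $F_n$, with $N^j_n$ in place of $N_n$. The sequence $F^j$ does not depend on $\xi_j$. We shall estimate $|F-F^j|_v$.

For a fixed $x$ consider
\[
a_n=\varphi(x,\xi_{N_n(x)})-\varphi(x,\xi_{N_n^j(x)}).
\]
This vanishes unless $N_n(x)=j$. The set of such $n$ is either empty or an interval starting at $j$. So $a_n$ can differ from $a_{n-1}$ only at the start of this interval, just after its end, or at a time $n>j$ inside it with $N_n^j(x)=n$. Each change has size at most one. In the last case
\[
\rho(x,X_j)\le\rho(x,X_n)<\rho(x,X_i)\qquad\mbox{for all }i<n,\ i\ne j.
\]
Let $2^k<j\le2^{k+1}$, so that $k\ge q$. For $s\ge k$ define the sets of integers
\[
I_s=[1,2^{s-1}]\setminus\{j\},\quad
H_s=(2^{s-1},2^s]\setminus\{j\},\quad
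G_s=(2^s,2^{s+1}]\setminus\{j\}.
\]
If a change of the last kind occurs at $n\in G_s$, then $x\in\Gamma(j,I_s)$ and $n$ is counted by $R(x;G_s,H_s)$. Integrating over $x$, we get
\[
|F-F^j|_v\le2U_j+\sum_{s\ge k}\int_{\Gamma(j,I_s)}R(x;G_s,H_s)\,d\mu(x).
\]
The set $\Gamma(j,I_s)$ and the function $R(\cdot\,;G_s,H_s)$ depend on disjoint groups of observations. Also $E(R(x;G_s,H_s)R(x';G_s,H_s))\le36$ by (\ref{e:rank}) and the Cauchy--Schwarz inequality. So the $s$th integral has second moment at most $36b_s^2$, where $b_s^2=u_{2^{s-1}}$. Since $u_j\le b_k^2$, Minkowski's inequality gives
\[
E(|F-F^j|_v^2)\le64\Bigl(\sum_{s\ge k}b_s\Bigr)^2
\le256\sum_{s\ge k}2^{(s-k)/2}b_s^2.
\]
Here we used the Cauchy--Schwarz inequality and $\sum_{i\ge0}2^{-i/2}<4$.

\medskip
II. \emph{The maximal inequality.}
There are $2^k$ indices $j$ for each $k$. Therefore
\[
\sum_{j>J}E(|F-F^j|_v^2)
\le1024\sum_{s\ge q}2^su_{2^{s-1}}
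\le4096\sum_{n>J/4}u_n,
\]
the last step by the monotonicity of $u_n$. Apply Proposition \ref{ES} of the Appendix, conditionally on $\F_J$, to $(F_1,\ldots,F_\ell)$ as a function of $\xi_{J+1},\ldots,\xi_\ell$. Taking expectations and letting $\ell\to\infty$ gives (\ref{e:max}).

\medskip
III. \emph{Convergence.}
Suppose that $A$ contains no atom, and put
\[
\Delta_n=\mu\{x\in A:N_n(x)\le J\}.
\]
If $x\in A$ lies in the support of $\mu$, then almost surely $\min_{i\le J}\rho(x,X_i)>0$ while $\min_{i\le n}\rho(x,X_i)\to0$. The support has full measure because $S$ is separable. By Fubini's theorem, $\Delta_n$ decreases to zero almost surely.

For $n>J$, the variable $F_n$ differs by at most $\Delta_n$ from the integral formed with $N_{\{J+1,\ldots,n\}}$, which is independent of $\F_J$. Hence
\[
|E(F_n\mid\F_J)-EF_n|\le E(\Delta_n\mid\F_J)+E\Delta_n\to0\qquad\mbox{a.s.}
\]
Together with (\ref{e:max}) this yields
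\[
E\Bigl(\limsup_{n\to\infty}|F_n-EF_n|^2\Bigr)\le C\sum_{n>J/4}u_n.
\]
If the series converges, the right side tends to zero as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
I. \emph{The expectations.}
This step is known (cf.\ \cite{Dev,CC}), and we include the short argument. Let $h:S\to[0,1]$ be a Borel function. We claim that
\begin{equation}\label{e:mean}
E|h(X_{N_n(x)})-h(x)|\to0\qquad\mbox{for $\mu$-almost all }x.
\end{equation}
Apply the density theorem to simple functions that approximate $h$ uniformly. It follows that almost every $x$ in the support has the following property: for each $\varepsilon>0$ there is $\delta>0$ such that
\[
\int_B|h-h(x)|\,d\mu\le\varepsilon\mu(B)
\]
for all open or closed balls $B$ with center $x$ and radius at most $\delta$. The law of $X_{N_n(x)}$ has density
\[
p_n(z)=\sum_{i=1}^n(1-m(x,z))^{i-1}(1-m^\circ(x,z))^{n-i}
\]
with respect to $\mu$, and this is a nonincreasing function of $\rho(x,z)$. Thus each set $B(x,\delta)\cap\{p_n>y\}$ is empty or is such a ball. Integration over $y>0$ shows that
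\[
E|h(X_{N_n(x)})-h(x)|\le\varepsilon+(1-\mu(B(x,\delta)))^n,
\]
and (\ref{e:mean}) follows.

\medskip
II. \emph{Proof of (\ref{e:myc}) and (\ref{e:CH}).}
The condition $\sum_nE(U_n(A)^2)<\infty$ passes to subsets of $A$. By Proposition \ref{geom}, we may therefore partition $S\setminus S_0$, up to a null set, into countably many Borel sets $A$ to which the last assertion of Theorem \ref{max} applies.

For (\ref{e:myc}) we may assume that $0\le f\le1$, after composing $f$ with a homeomorphism of $\R$ onto $(0,1)$. Take $\varphi(x,(z,c))=|f(z)-f(x)|$. On each piece $A$ we have $EF_n\to0$ by (\ref{e:mean}), and so $F_n\to0$ almost surely.

For (\ref{e:CH}) take $\varphi(x,(z,c))=\eta_c(x)$. The index $N_n(x)$ does not depend on the labels, so (\ref{e:mean}) gives
\[
EF_n=\int_A\sum_c\eta_c(x)\,E\eta_c(X_{N_n(x)})\,d\mu(x)
\to\int_A\sum_c\eta_c^2\,d\mu.
\]
By Theorem \ref{max}, $F_n$ has the same limit almost surely.

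At an atom $a$ we have $N_n(a)=\tau(a)$ for all $n\ge\tau(a)$. Each piece and each atom contributes at most its own mass to the integral over $S$. We may therefore add the limits, and this proves both statements.

\medskip
III. \emph{Proof of (\ref{e:Lp}).}
Let $h=f1_{\{|f|>M\}}$ and $h_n(x)=h(X_{N_n(x)})$. For the bounded function $f-h$, statement (\ref{e:Lp}) follows from (\ref{e:myc}). If $x=X_{N_n(x)}$, then $h_n(x)=h(x)$. Proposition \ref{unb} with $g=|h|^p$ takes care of the other points, and gives
\[
\limsup_{n\to\infty}\int|h_n|^p\,d\mu\le(1+4\gamma)\int|h|^p\,d\mu
\qquad\mbox{a.s.},
\]
where $\gamma$ depends only on the normed space. Now use the triangle inequality in $L^p(\mu)$ and let $M\to\infty$ through the integers.

\medskip
IV. \emph{Proof of (\ref{e:seq}).}
Let $e_n=|f_n(X_{n+1})-f(X_{n+1})|^p$. For a Borel set $A$ and $n\ge2$, inequality (\ref{e:cone}) of the Appendix gives
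\[
P(X_{N_n(X_{n+1})}\in A)
\le\mu(A)+n\int_A\int_{x\ne z}e^{-(n-1)m^\circ(x,z)}\,d\mu(x)\,d\mu(z)
\le(1+2\gamma)\mu(A).
\]
Hence $P(e_n>y)\le(2+2\gamma)\,\mu\{2^p|f|^p>y\}$ for all $y>0$. Put $e_n'=e_n1_{\{e_n\le n\}}$. Since $|f|^p$ is integrable, this tail bound implies
\[
\sum_nP(e_n\ne e_n')<\infty,\qquad\sum_nn^{-2}E((e_n')^2)<\infty.
\]
By the martingale convergence theorem and Kronecker's lemma, the averages of $e_n'-E(e_n'\mid\F_n)$ tend to zero almost surely. Finally,
\[
0\le E(e_n'\mid\F_n)\le\int|f_n-f|^p\,d\mu\to0\qquad\mbox{a.s.}
\]
by (\ref{e:Lp}). This proves Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $V_{n,i}=\{x:N_n(x)=i\}$ be the Voronoi cells of the sample. The case $p=1$ of (\ref{e:Lp}) shows that
\[
\sum_{i=1}^n\mu(V_{n,i})f(X_i)\to\int f\,d\mu\qquad\mbox{a.s.}
\]
for every $\mu$ on $\R^d$ and every integrable $f$. So Kolmogorov's strong law remains true when the weights $1/n$ are replaced by the masses of the cells.
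\end{remark}

\section{The density theorem alone is not enough}

By (\ref{e:mean}), the density theorem for $\mu$ suffices for convergence in the mean. Our first example shows that it does not suffice for almost sure convergence. The example contains light atoms, which we call hubs, that capture a large cell when they happen to be sampled early. We then use hubs again to show that the dimension hypothesis of Theorem \ref{main} is necessary.

\begin{theorem}\label{dens}
There are a compact metric space $S$, a probability measure $\mu$ that satisfies the density theorem, and a closed set $K\subset S$ such that
\[
\limsup_{n\to\infty}\mu\{x\in K:X_{N_n(x)}\notin K\}\ge\frac1{10}
\qquad\mbox{a.s.}
\]
\end{theorem}

\begin{proof}
Choose integers $0=t_0<t_1<\cdots$ with
\[
t_{k+1}\ge t_k+2+\frac1{p_k},\qquad
p_k=\bigl(1-\exp(-2^{-k-t_k}/20)\bigr)^{2^{t_k}}.
\]
For $t_k\le t<t_{k+1}$ put $d_t=2^{-k}(1+1/(1+t))$. Then $2^{-k}<d_t\le2^{1-k}$, and $d_t$ decreases strictly to zero.

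Form a tree whose inner vertices of generation $k$ are the binary words $u$ of length $t_k$. The children of $u$ are its extensions of length $t_{k+1}$, together with leaves $h(u,t)$ for $t_k\le t<t_{k+1}$. Let $S$ be the set of maximal paths. It consists of $K=\{0,1\}^{\mathbb N}$ and the leaves, which are the hubs. If two paths separate at a vertex $u$ of generation $k$, their distance is defined to be $d_t$, where
\begin{itemize}
\item $t$ is the length of the common prefix of the two children, if both are words;
\item $t$ is the index of the hub $h(u,t)$, if exactly one child is a hub;
\item $t=t_k$, if both children are hubs.
\end{itemize}
In any triangle, either all sides lie in one interval $(2^{-k},2^{1-k}]$, or two sides are equal and the third is shorter. So this is a metric. The tree is locally finite, hence $S$ is compact. The hubs are isolated, hence $K$ is closed.

Give $K$ the fair coin measure, and give the hub $h(u,t)$ weight $2^{-k-t}$, where $k$ is the generation of $u$. Let $x\in K$ and $t_k\le t<t_{k+1}$. The ball $B(x,d_t)$ meets $K$ in the cylinder of length $t$ around $x$, of weight $2^{-t}$. It also contains the hubs $h(u,t')$ with $t'\ge t$ attached to the prefix $u$ of $x$ of generation $k$, and the hubs attached to the later words in that cylinder. These hubs have total weight at most
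\[
2^{1-k-t}+\sum_{l>k}2^{t_l-t}\,2^{1-l-t_l}=2^{2-k}\,2^{-t}.
\]
Taking $t=0$, we see that the whole space has weight at most $5$. Let $\mu$ be the normalized measure. The proportion of hubs in $B(x,r)$ tends to zero with $r$. So the density theorem on $K$ follows from martingale convergence along cylinders. At the hubs it is trivial.

For $t_k+2\le t<t_{k+1}$, let $A_t$ be the event that all $2^{t_k}$ hubs $h(u,t)$ occur among the $X_i$ with $2^{t-2}<i\le2^{t-1}$. Divide these indices into $2^{t_k}$ equal groups, one for each hub. Each hub has mass at least $2^{-k-t}/5$, so $P(A_t)\ge p_k$. The events $A_t$ are independent and the sum of their probabilities diverges. Almost surely infinitely many of them occur.

Suppose that $A_t$ occurs and let $n=2^{t-1}$. At least half of the cylinders of length $t$ in $K$ contain none of $X_1,\ldots,X_n$. A point of such a cylinder is at distance $d_t$ from a sampled hub, and farther from every sampled point of $K$. These cylinders have total mass at least $1/10$.
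\end{proof}

The construction in the next proof follows the pattern of Preiss's counterexamples to the density theorem \cite{Pre}. Pestov \cite{Pes} proved the corresponding converse for the $k$-nearest neighbor rule with $k\to\infty$.

\begin{theorem}\label{char}
For a complete separable metric space $S$ the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is $\sigma$-finite dimensional.
\item[(b)] Every Borel probability measure on $S$ is Mycielski-regular.
\item[(c)] For every Borel probability measure $\mu$ and every compact set $K$,
\[
E\mu\{x\in K:X_{N_n(x)}\notin K\}\to0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b), and (b) implies (c) by bounded convergence. Suppose that (a) fails.

\medskip
I. \emph{A set that is nowhere finite dimensional.}
Let $O$ be the union of all $\sigma$-finite dimensional open sets. By separability $O$ is $\sigma$-finite dimensional, so $S'=S\setminus O$ is nonempty. If an open set $V$ meets $S'$, then $V\cap S'$ is not finite dimensional, since otherwise $V\subset O$. Consequently, for all $x\in S'$, $s>0$ and $D\ge2$, there are $z\in S$ and $x_1,\ldots,x_D\in S'\cap B(x,s)$ such that
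\begin{equation}\label{e:hub}
\rho(x_i,z)<s\quad\mbox{and}\quad\rho(x_i,z)<\rho(x_i,x_j)
\qquad\mbox{for all }i\ne j.
\end{equation}
These inequalities force $z,x_1,\ldots,x_D$ to be distinct.

\medskip
II. \emph{The measure.}
Put $D_k=k^22^{k+1}$, $M_1=1$ and $M_{k+1}=M_kD_k$. At level $k$ we shall have $M_k$ balls $B_u=B(x_u,r_k)$, with centers in $S'$ and at distance more than $2r_k$ from each other. Start with any one ball centered in $S'$.

For each $u$ of level $k$, apply (\ref{e:hub}) with $x=x_u$, $s=r_k/4$ and $D=D_k$. This gives a hub $z_u\in B_u$ and new centers $x_{u1},\ldots,x_{uD_k}$. Choose $r_{k+1}\le r_k/2$ so small that the new balls are more than $2r_{k+1}$ apart, that $z_u\notin B_{ui}$, and that
\begin{equation}\label{e:near}
\rho(x,z_u)<\rho(x,y)\qquad\mbox{for }x\in B_{ui},\ y\in B_{uj},\ i\ne j.
\end{equation}
Note that $B_{ui}\subset B_u$. By completeness, the points that lie in a ball of every level form a Cantor set $K$, and it contains no hub. Let $\lambda$ be the probability measure on $K$ that gives mass $1/M_k$ to each ball of level $k$. Define
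\[
\mu=\frac12\lambda+\sum_{k\ge1}\frac{2^{-k-1}}{M_k}
\sum_{u\ \mathrm{of\ level}\ k}\delta_{z_u}.
\]
A ball of level $k+1$ contains no hub of level at most $k$, and so it has mass at most $1/M_{k+1}$.

\medskip
III. \emph{The error.}
Let $n_k=k2^{k+1}M_k$ and $x\in K\cap B_{ui}$, with $u$ of level $k$. The hub $z_u$ is missing from the first $n_k$ observations with probability at most $e^{-k}$. The ball $B_{ui}$ contains one of them with probability at most $n_k/M_{k+1}=1/k$. By (\ref{e:near}) and the separation of the balls of level $k$, every point of $K\setminus B_{ui}$ is farther from $x$ than $z_u$ is. Therefore
\[
E\mu\{x\in K:X_{N_{n_k}(x)}\notin K\}
\ge\frac12\Bigl(1-e^{-k}-\frac1k\Bigr),
\]
and (c) fails.
\end{proof}

\section{Ergodicity alone is not enough}

Statement (\ref{e:seq}) makes sense for dependent observations. Dasgupta and So \cite{DS} proved its analogue for classification errors when the conditional laws of the process are uniformly dominated by an upper doubling measure. Blanchard \cite{Bla} constructed a process with convergent relative frequencies on which the rule fails. We show that it can fail for a stationary ergodic process. As in the worst-case example of \cite{DS}, the observations approach a point geometrically. We repeat this at all scales by means of the adding machine, on which counterexamples to other prediction schemes were built in \cite{GMY,MW}.

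\begin{theorem}\label{erg}
There are a bounded real-valued stationary ergodic process $\{X_n\}$ and a compact set $K\subset\R$ such that, for $f=1_K$,
\[
\limsup_{t\to\infty}\frac1t\sum_{n=1}^t|f_n(X_{n+1})-f(X_{n+1})|\ge\frac12
\qquad\mbox{a.s.}
\]
\end{theorem}

\begin{proof}
Let $q_k=2^{k+1}$. Let $\Omega$ be the space of sequences $\omega=(a_1,b_1,a_2,b_2,\ldots)$ with $a_k,b_k\in\{0,\ldots,q_k-1\}$, equipped with the uniform product measure. Let $\theta$ add one to $a_1$, with carry to the right. This is an ergodic transformation. The first $k$ pairs of digits form a counter modulo $P_k=(q_1\cdots q_k)^2$, where $P_0=1$.

Put $c(0)=0$ and $c(a)=3^{-a}$ for $a\ge1$. Choose $\varepsilon_k>0$ so that
\begin{equation}\label{e:eps}
\sum_{l>k}3q_l\varepsilon_l<3^{-q_k}\varepsilon_k\qquad\mbox{for all }k,
\end{equation}
and define
\[
\psi(\omega)=\sum_{k\ge1}\varepsilon_k(3b_k+c(a_k)),\qquad
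X_n=\psi(\theta^n\omega).
\]
Distinct values of $3b_k+c(a_k)$ differ by at least $3^{1-q_k}$. By (\ref{e:eps}), $\psi$ is injective and continuous. Moreover, a sequence that shares its first $k-1$ pairs with $\omega$ is mapped closer to $\psi(\omega)$ than any sequence that does not. Let
\[
K=\psi\{\omega:a_k\ne0\mbox{ for all }k\}.
\]
Then $K$ is compact and $P(X_1\in K)\ge1-\sum_k1/q_k=1/2$.

Suppose that $q_kP_{k-1}<n\le P_k/2$ and $X_n\in K$. Let $(a,b)$ be the $k$th pair of $\theta^n\omega$, so that $a\ge1$. The time $n^*=n-aP_{k-1}\ge1$ has the same first $k-1$ pairs, and its $k$th pair is $(0,b)$.

Consider any other time $n'$ with $1\le n'<n$ and the same first $k-1$ pairs, and let $(a',b')$ be its $k$th pair. If $b'=b$, then $n-n'\equiv(a-a')P_{k-1}$ modulo $P_k$. Since $0<n-n'<P_k/2$ and $n'\ne n^*$, this forces $1\le a'<a$. Whether or not $b'=b$, we thus have
\[
|3b+c(a)-3b'-c(a')|\ge2\cdot3^{-a},
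\]
while for $n^*$ the corresponding difference is $3^{-a}$. By (\ref{e:eps}), the later pairs change each distance by less than $\varepsilon_k3^{-q_k}\le\varepsilon_k3^{-a}/3$. So $X_{n^*}$ is the nearest neighbor of $X_n$ among its predecessors, and $X_{n^*}\notin K$.

The rule therefore errs at every visit to $K$ during $(q_kP_{k-1},P_k/2]$. Since $q_kP_{k-1}/P_k\to0$, the ergodic theorem along $t=P_k/2$ gives the result.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The first proposition is an Efron--Stein inequality for the maximum norm. The identity (\ref{e:IVV}) in its proof is due to Ivanisvili, van Handel and Volberg \cite{IVV}. For $a\in\R^\ell$ write
\[
\|a\|=\max_n|a_n|,\qquad |a|_v=\sum_{n=1}^\ell|a_n-a_{n-1}|,\qquad a_0=0.
\]

\begin{proposition}\label{ES}
Let $Z$ be a bounded measurable $\R^\ell$-valued function of independent random elements $\zeta_1,\ldots,\zeta_M$. For each $j$, let $Z^j$ be such a function that does not depend on $\zeta_j$. Then
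\[
E(\|Z-EZ\|^2)\le4\pi^2\sum_{j=1}^ME(|Z-Z^j|_v^2).
\]
\end{proposition}

\begin{proof}
Let $\delta_1,\ldots,\delta_M$ be independent, with mean zero and variance one. For fixed vectors $g_j\in\R^\ell$,
\begin{equation}\label{e:type}
E\Bigl(\Bigl\|\sum_j\delta_jg_j\Bigr\|^2\Bigr)\le4\sum_j|g_j|_v^2.
\end{equation}
Indeed, the left side is convex in each $g_j$, and $g_j$ is a convex combination of the step vectors $(\pm|g_j|_v1_{\{n\ge t\}})_n$, $1\le t\le\ell$. So we may assume that each $g_j$ is a step vector. After the indices $j$ are ordered by the position of the step, every coordinate of $\sum_j\delta_jg_j$ is a partial sum of the variables $\pm|g_j|_v\delta_j$. Now (\ref{e:type}) is Doob's inequality.

Next let $h:\{-1,1\}^M\to\R^\ell$, and let $\epsilon$ be uniform on the cube. Put $D_jh(\epsilon)=(h(\epsilon)-h(\epsilon^j))/2$, where $\epsilon^j$ is $\epsilon$ with the $j$th sign reversed. For $0\le r<1$, let $\sigma_1,\ldots,\sigma_M$ be independent signs with mean $r$, independent of $\epsilon$. Put $\delta_j=(\sigma_j-r)/\sqrt{1-r^2}$. Then
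\begin{equation}\label{e:IVV}
\frac{d}{dr}E_\sigma h(\epsilon\sigma)
=\frac1{\sqrt{1-r^2}}\,E_\sigma\sum_j\delta_jD_jh(\epsilon\sigma).
\end{equation}
To verify this, note that for $h(\epsilon)=\prod_{j\in B}\epsilon_j$ both sides equal $|B|r^{|B|-1}h(\epsilon)$. The integral of the left side over $0<r<1$ is $h(\epsilon)-Eh$. The product $\epsilon\sigma$ is uniform and independent of $\sigma$, and $\int_0^1(1-r^2)^{-1/2}dr=\pi/2$. So Minkowski's inequality and (\ref{e:type}) give
\begin{equation}\label{e:cube}
E(\|h-Eh\|^2)\le\pi^2\sum_jE(|D_jh|_v^2).
\end{equation}

Finally, take two independent copies $(\zeta_j^{1})$ and $(\zeta_j^{-1})$ of the given sequence, and put $h(\epsilon)=Z(\zeta_1^{\epsilon_1},\ldots,\zeta_M^{\epsilon_M})$. Then $h(\epsilon)$ and $h(-\epsilon)$ are independent copies of $Z$. By Jensen's inequality, and by (\ref{e:cube}) applied conditionally on the two sequences,
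\[
E(\|Z-EZ\|^2)\le E(\|h(\epsilon)-h(-\epsilon)\|^2)
\le4\pi^2\sum_jE(|D_jh|_v^2).
\]
The arguments of $Z$ in $h(\epsilon)$ and $h(\epsilon^j)$ give the same value of $Z^j$. Hence $E(|D_jh|_v^2)\le E(|Z-Z^j|_v^2)$, and the proposition follows.
\end{proof}

Part (a) of the next proposition is Stone's cone lemma \cite{Stone}. For a finite set $H$ of indices put
\[
w(z,H)=\mu\{x\ne z:\rho(x,z)\le\rho(x,X_i)\mbox{ for all }i\in H\}.
\]

\begin{proposition}\label{geom}
\textup{(a)} A finite-dimensional normed space satisfies Definition \ref{dim}. There is a constant $\gamma$, depending only on the space, such that for all $\mu$, $z$, $s>0$ and nonempty $H$,
\begin{equation}\label{e:cone}
\int_{x\ne z}e^{-sm^\circ(x,z)}\,d\mu(x)\le\frac\gamma s,
\qquad
E(w(z,H)^3)\le\Bigl(\frac{3\gamma}{|H|}\Bigr)^3.
\end{equation}

\textup{(b)} If $S$ is $\sigma$-finite dimensional or $\mu$ is doubling, then almost all of $S$ is covered by countably many Borel sets $A$ with $E(U_n(A)^2)=O(n^{-2})$.
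\end{proposition}

\begin{proof}
(a) Partition the unit sphere into $\gamma$ Borel sets of diameter less than one. They divide $S\setminus\{z\}$ into $\gamma$ cones with apex $z$. Suppose that $x=z+\alpha u$ and $y=z+\beta v$ lie in the same cone, where $u,v$ are unit vectors and $0<\beta\le\alpha$. Then
\[
\rho(x,y)\le\alpha-\beta+\beta\rho(u,v)<\alpha=\rho(x,z).
\]
This gives Definition \ref{dim} with $D=\gamma$. It also shows that if $m^\circ(x,z)\le t$, then the part of the cone of $x$ within distance $\rho(x,z)$ of $z$ has mass at most $t$. Within each cone these parts are nested, so
\[
\mu\{x\ne z:m^\circ(x,z)\le t\}\le\gamma t.
\]
Integration against $se^{-st}dt$ gives the first inequality. For the second, three sets of masses $m_1,m_2,m_3$ are all missed by $|H|$ observations with probability at most $e^{-|H|(m_1+m_2+m_3)/3}$. Write $w(z,H)^3$ as a triple integral and apply the first inequality three times.

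(b) Suppose that a Borel set $A$ satisfies
\begin{equation}\label{e:S}
\mu\{x\in A:m(x,z)\le t\}\le Ct\qquad\mbox{for all }z\in S,\ t>0.
\end{equation}
The argument just given, with two closed balls, yields for $n\ge2$
\[
E(U_n(A)^2)\le\int\Bigl(\int_Ae^{-(n-1)m(x,z)/2}\,d\mu(x)\Bigr)^2d\mu(z)
\le\frac{4C^2}{(n-1)^2}.
\]
So it is enough to cover almost all of $S$ by countably many sets satisfying (\ref{e:S}).

If $\mu$ is doubling, then $m(z,x)\le Dm(x,z)$. Since always $\mu\{x:m(z,x)\le t\}\le t$, we may take $A=S$ and $C=D$.

Now let $A'$ be a closed finite dimensional set, with constants $D$ and $s$. Suppose that
\[
V=\{x\in A':\rho(x,z)<s,\ m(x,z)\le t\}
\]
has positive measure. Draw $x_0,\ldots,x_D$ independently from $\mu$ conditioned on $V$. For each pair $i\ne j$, the probability that $\rho(x_i,x_j)\le\rho(x_i,z)$ is at most $t/\mu(V)$. One of these events must occur, so $\mu(V)\le D(D+1)t$.

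For an integer $l\ge1$ let $A=\{x\in A':\mu(B(x,s))\ge1/l\}$. If $x\in A$ and $m(x,z)<1/l$, then $\rho(x,z)<s$. Hence $A$ satisfies (\ref{e:S}) with $C=\max(l,D(D+1))$. As $l$ varies, these sets cover almost all of $A'$.
\end{proof}

\begin{proposition}\label{unb}
Let $S$ be a finite-dimensional normed space and let $g\ge0$ be $\mu$-integrable. Then
\[
\limsup_{n\to\infty}\int g(X_{N_n(x)})\,1_{\{x\ne X_{N_n(x)}\}}\,d\mu(x)
\le4\gamma\int g\,d\mu\qquad\mbox{a.s.}
\]
\end{proposition}

\begin{proof}
Let $n=2^k\ge4$, and put $g_i=g(X_i)1_{\{g(X_i)\le n\}}$ for $i\le2n$. For each $x$, order the indices $i\le2n$ by $\rho(x,X_i)$, with the smaller index first in case of a tie. For $r=0,1$, let $\Pi_r(x)$ be the set of $i\le2n$ that are preceded by at most $r$ indices from $\{1,\ldots,n\}$. Put
\[
G_r(x)=\sum_{i\in\Pi_r(x)}g_i1_{\{x\ne X_i\}},\qquad T_k=\int G_0\,d\mu.
\]
We have $N_l(x)\in\Pi_0(x)$ for $n\le l\le2n$. Since $\sum_k2^{k+1}\mu\{g>2^k\}<\infty$, almost surely the truncation has no effect for large $k$. It therefore suffices to bound $\limsup T_k$. Given $X_i$, the probability that $i\in\Pi_0(x)$ is at most $e^{-(n-1)m^\circ(x,X_i)}$. So by (\ref{e:cone}),
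\[
ET_k\le\frac{2n\gamma}{n-1}\int g\,d\mu\le4\gamma\int g\,d\mu.
\]
We shall prove that
\begin{equation}\label{e:var}
\operatorname{Var}T_k\le C2^{-k}\int_{\{g\le2^k\}}g^2\,d\mu,
\end{equation}
where $C$ denotes constants depending only on $\gamma$. The right side is summable in $k$ because $g$ is integrable. Thus (\ref{e:var}) implies that $T_k-ET_k\to0$ almost surely, which proves the proposition.

Let $T_k^j$ be the value of $T_k$ when the index $j$ is removed. By the Efron--Stein inequality (Theorem 3.1 in \cite{BLM}),
\[
\operatorname{Var}T_k\le\sum_{j\le2n}E((T_k-T_k^j)^2).
\]
If $j>n$, then $|T_k-T_k^j|\le g_jw(X_j,\{1,\ldots,n\})$. By (\ref{e:cone}), these terms contribute at most $CE(g_1^2)/n$ in total.

If $j\le n$, the integrand changes only on $V_j=\{x:N_n(x)=j\}$. There both its old and its new value lie between $0$ and $G_1(x)$. For $x\in V_j$ put $W(x)=\mu(V_j\setminus\{X_j\})$, and let $Q(x)=|\Pi_1(x)|$. Separate the point $X_j$ from the rest of $V_j$ and use the Cauchy--Schwarz inequality twice. This gives
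\begin{align}
\sum_{j\le n}(T_k-T_k^j)^2
&\le2\int(W(x)+\mu\{x\})\,G_1(x)^2\,d\mu(x)\notag\\
&\le2\sum_{i\le2n}g_i^2\int_{x\ne X_i}
(W(x)+\mu\{x\})\,Q(x)\,1_{\{i\in\Pi_1(x)\}}\,d\mu(x).\label{e:sum}
\end{align}

Fix $i$, condition on $X_i$, and fix $x\ne X_i$. Write $m^\circ=m^\circ(x,X_i)$, and note that $\mu\{x\}\le m^\circ$. Split $\{1,\ldots,n\}\setminus\{i\}$ into two sets $H_1,H_2$, each of size at least $n/4$. We estimate the three factors in (\ref{e:sum}).

First, $N_n(x)$ is one of $i$, $N_{H_1}(x)$ and $N_{H_2}(x)$. Hence
\[
W(x)\le w(X_i,H_1)+w(X_{N_{H_1}(x)},H_2)+w(X_{N_{H_2}(x)},H_1).
\]
In each term the point is independent of the observations in the index set. So (\ref{e:cone}) gives $E(W(x)^3\mid X_i)\le C/n^3$.

Second, an index in $\Pi_1(x)$ that exceeds $n$ precedes all of $H_1$ or all of $H_2$, and its distance from $x$ is then strictly smaller than theirs. With $G=\{n+1,\ldots,2n\}\setminus\{i\}$ we obtain
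\[
Q(x)\le3+R(x;G,H_1)+R(x;G,H_2).
\]
So $E(Q(x)^3\mid X_i)\le C$ by (\ref{e:rank}).

Third, if $i\in\Pi_1(x)$, then one of $H_1,H_2$ has no observation in the open ball with center $x$ and radius $\rho(x,X_i)$. Thus $P(i\in\Pi_1(x)\mid X_i)\le2e^{-nm^\circ/4}$.

By H\"older's inequality, the integrand in (\ref{e:sum}) has conditional expectation at most
\[
C(n^{-1}+m^\circ)e^{-nm^\circ/12}\le Cn^{-1}e^{-nm^\circ/24}.
\]
By (\ref{e:cone}), its integral over $x\ne X_i$ is at most $C/n^2$. Summing over $i\le2n$, we find that (\ref{e:sum}) has expectation at most $CE(g_1^2)/n$. This proves (\ref{e:var}).
\end{proof}

\end{document}
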